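\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Covert Millimeter-Wave Communication:\\ Optimal Jamming Strategies and Performance Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine how a dual-beam millimeter-wave (mmWave) transmitter should drive its jamming beam to hide a data transmission from a warden. Jamali and Mahdavifar analyzed this system for a uniformly distributed jamming power and asked for the best distribution. We maximize the warden's expected detection error rate over all peak-limited jamming waveforms that are independent of the data symbols, against all detectors. The optimum is a uniform power whose range is shifted downward whenever data is sent, and its value is given by a one-parameter formula. This holds at every peak power when the power ratio seen by the warden has a unimodal density, and for all channel parameters once the covertness requirement is strict enough. The peak power is thereby reduced by a factor that is unbounded in the Nakagami parameter $\nu$. If the jammer does not know when data is sent, we prove that the uniform distribution is optimal at every peak power if and only if $\nu\leq3$. Finally, for Gaussian jamming and a unimodal density, we show that mixtures of three uniform distributions maximize the effective covert rate and the ergodic capacity.
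\end{abstract}

\begin{IEEEkeywords}
Covert communication, mmWave communication, jamming power distribution, detection error rate, effective covert rate, Nakagami fading channels, rearrangement inequality.
\end{IEEEkeywords}

\section{Introduction}\label{Sec1}
\IEEEPARstart{M}{any} wireless applications need to conceal the very fact that a message is being sent. In covert communication, a transmitter Alice tries to reach a receiver Bob while a warden Willie tests whether she is active. Over additive white Gaussian noise (AWGN) channels, $n$ channel uses carry only $\mathcal O(\sqrt n)$ covert bits \cite{bash}. A positive rate becomes possible if a jammer transmits at a random power that Willie does not know \cite{sobers}. The power is uniformly distributed in the AWGN construction of \cite{sobers}, and this choice is common in later work, e.g., on full-duplex receivers \cite{shahzad} and multi-antenna jammers \cite{shmuel}.

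Jamali and Mahdavifar \cite{JM} brought this approach to the millimeter-wave (mmWave) bands. There, Alice points one antenna array at Bob and jams Willie with a second array, at a power uniform on $[0,P_J^{\max}]$. Willie knows the fading on his link, and Alice does not. Theorems 1 and 2 of \cite{JM} give Willie's minimum error rate and an approximation of its expected value for this strategy, and Proposition 4 there gives the resulting covert rate. Finding the best distribution of the jamming power is posed in \cite[Sec.~V-C]{JM}.

Several works have gone beyond a uniform power. In \cite{leong} and, recently, \cite{arghavani}, the powers are randomized in a game against threshold detection; the equilibria in \cite{leong} are computed by linear programming. The closest analytical work that we know is \cite{chen}, which optimizes over mixtures of an atom at zero and one uniform distribution, for AWGN channels and a threshold detector. Adaptation of Alice's own power is studied in \cite{li}, and jammers that know whether Alice is active are treated information-theoretically in \cite{zivari}. In differential privacy, a uniform distribution with an atom is the best symmetric decreasing noise against a worst-case bounded shift \cite{geng}. To our knowledge, no earlier work finds the optimum over all distributions when the shift seen by Willie is random and hidden from the jammer.

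Our first step, from densities to their level sets, is the standard one for densest subgraphs \cite{charikar} and nonlocal Cheeger sets \cite{bessas}. The classical way to continue is Riesz's rearrangement inequality \cite{riesz}, which needs a symmetric decreasing kernel. Nakagami fading with $\nu>1$ gives a skewed kernel that vanishes at zero. We handle it by a comparison in the dispersive order \cite{shaked}, and by an argument in the spirit of perfect bin packing \cite{rhee}.

The main contributions are the following.
\begin{itemize}
\item We find the largest expected detection error rate over all jamming strategies, under either a unimodality condition or a strict enough covertness requirement (Theorem~\ref{main}). The optimum always exceeds the value of the strategy of \cite{JM}, and the formula can fail if both conditions are dropped.
\item For all Nakagami parameters above one, we obtain the least peak power to first order in the covertness level, even when the jamming may depend on the data symbols (Theorem~\ref{first}).
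\item For a jammer that is unaware of Alice's activity, we show that $\nu=3$ is the exact threshold for the uniform distribution to be optimal at every peak power (Theorem~\ref{uncoord}).
\item Under unimodality, we reduce the maximization of the effective covert rate and of the ergodic capacity over all power distributions to an explicit finite-dimensional program (Theorem~\ref{rate}).
\end{itemize}

Section~\ref{Sec2} describes the models. Section~\ref{Sec3} treats Willie's error rate, and Section~\ref{Sec4} the Alice-Bob link. Section~\ref{Sec5} discusses the hypotheses and the remaining questions. Numerical results appear in Section~\ref{Sec6}, and Section~\ref{Sec7} concludes.

\section{Channel and System Models}\label{Sec2}
\subsection{MmWave Channel Model}
We use the model of \cite{JM}. The channels from Alice's first (data) and second (jamming) arrays to Willie are $h_f=\tilde h_f\sqrt{G_fL_{aw}}$ and $h_s=\tilde h_s\sqrt{G_sL_{aw}}$, and they are constant over a block. The path loss $L_{aw}$ and the Nakagami parameter $\nu\in\{\nu_{\rm L},\nu_{\rm N}\}$ depend on whether the link is line-of-sight. The directivity gains $G_f,G_s$ take finitely many positive values, depending on the beamsteering errors. Given these states, $|\tilde h_f|^2$ and $|\tilde h_s|^2$ are independent gamma random variables with mean one and shape $\nu\geq1/2$. We do not require $\nu$ to be an integer. The phases are uniform and independent of everything else.

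With $P_a$ denoting the fixed data power, the relevant quantity is
\begin{equation}
S\triangleq P_a|h_f|^2/|h_s|^2,
\end{equation}
the jamming power that Willie would receive as strongly as the data signal. A ratio of independent gamma variables has a beta prime distribution. Hence, $S$ has the density
\begin{equation}\label{K}
K(s)=\sum_i\frac{w_i}{c_i}\,k_{\nu_i}\!\Big(\frac s{c_i}\Big),\qquad
k_\nu(r)\triangleq\frac{r^{\nu-1}}{{\rm B}(\nu,\nu)(1+r)^{2\nu}},
\end{equation}
for $s>0$, and $K(s)=0$ for $s\leq0$. The sum runs over the states, which have probabilities $w_i>0$, Nakagami parameters $\nu_i$, and scales $c_i=P_aG_f/G_s$. Let $F$ be the distribution function of $S$, and put $H(x)\triangleq\E[(x-S)_+]=\int_{-\infty}^xF$. By Euler's integral, for $x\geq0$,
\begin{equation}\label{H}
H(x)=\sum_iw_ic_iH_{\nu_i}\!\Big(\frac x{c_i}\Big),\qquad
H_\nu(x)=\frac{x^{\nu+1}\,{}_2F_1(2\nu,\nu;\nu+2;-x)}{\nu(\nu+1){\rm B}(\nu,\nu)}.
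\end{equation}
In particular, $H_1(x)=x-\ln(1+x)$, $H_2(x)=x^3/(1+x)^2$, and $H_3(x)=x^4(x+\frac52)/(1+x)^4$.

Write $P\triangleq P_J^{\max}$. We call $K$ \emph{unimodal on $(0,P]$} if, for some $s_0\in[0,P]$, it is nondecreasing on $(0,s_0)$ and nonincreasing on $(s_0,P]$. Each $k_\nu$ is unimodal with mode $(\nu-1)_+/(\nu+1)$. The condition therefore holds for a single state with any $\nu$, and for any mixture with all $\nu_i\leq1$. It also holds for the benchmark parameters of \cite{JM}; see Section~\ref{Sec6}.

\subsection{System Model}
Under hypothesis $\mathbb H_\theta$, $\theta\in\{0,1\}$, Willie receives
\begin{equation}
\mathbf y_w=\theta\sqrt{P_a}\,h_f\mathbf x_a+h_s\mathbf z+\mathbf n_w\in\mathbb C^n,
\end{equation}
where $\mathbf x_a\sim\mathcal{CN}(0,I_n)$ is the data signal, $\mathbf n_w\sim\mathcal{CN}(0,\sigma_w^2I_n)$ is the noise, and $\mathbf z$ is the jamming signal.

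A \emph{strategy} specifies, for each $n$, a distribution of $\mathbf z$ under each hypothesis. Given the hypothesis, $\mathbf z$ is independent of $(\mathbf x_a,\mathbf n_w,h_f,h_s)$. It obeys the peak constraint $\Pr(\|\mathbf z\|^2/n>P+\delta)\to0$ for every $\delta>0$. The two distributions may differ because Alice operates both arrays. If they coincide, as they must for an uninformed external jammer, the strategy is \emph{uncoordinated}.

The \emph{Gaussian strategy} $(\mu_0,\mu_1)$ draws $P_J$ from a probability measure $\mu_\theta$ on $[0,P]$ and sends $\mathbf z\sim\mathcal{CN}(0,P_JI_n)$. We write $\U[a,b]$ for the uniform distribution on $[a,b]$, which is an atom if $a=b$. The strategy of \cite{JM} is $\mu_0=\mu_1=\U[0,P]$.

\section{Willie's Detection Error Rate}\label{Sec3}
Willie knows the strategy and $(h_f,h_s)$. Let $P_{e,w}^{*(n)}$ be the minimum, over all detectors, of the sum of his false alarm and missed detection probabilities. It equals one minus the variational distance $\V$ between the two conditional distributions of $\mathbf y_w$. As in \cite{JM}, Alice averages over the channel and requires an error rate of at least $1-\epsilon$. We define
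\begin{equation}
\rho(P)\triangleq\sup_{\text{strategies}}\ \limsup_{n\to\infty}\ \E\big[P_{e,w}^{*(n)}\big],
\end{equation}
and let $\rho_{\rm u}(P)$ be the same supremum over uncoordinated strategies.

\subsection{$P_{e,w}$ with the Optimal Detector at Willie}
For measurable $A,B\subset\R$ of finite Lebesgue measures $|A|,|B|$, let
\begin{equation}
e(A,B)\triangleq\int_A\!\int_BK(y-x)\,dy\,dx=\int K(s)\,|(A+s)\cap B|\,ds.
\end{equation}
Also let $\Phi(\mu_0,\mu_1)\triangleq\E[1-\V(\mu_0,\mu_1*\delta_S)]$, where $\mu_1*\delta_S$ is $\mu_1$ shifted by $S$.

\begin{lemma}\label{reduce}
A Gaussian strategy satisfies $\E[P_{e,w}^{*(n)}]\geq\Phi(\mu_0,\mu_1)$ for every $n$, with equality in the limit. If $f_\theta$ is the density of the absolutely continuous part of $\mu_\theta$, then
\begin{equation}\label{layer}
\Phi(\mu_0,\mu_1)=\iint K(y-x)\min\{f_1(x),f_0(y)\}\,dx\,dy=\int_0^\infty e(\{f_1>t\},\{f_0>t\})\,dt.
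\end{equation}
Moreover, with $A$ ranging over the subsets of $[0,P]$ of positive measure,
\begin{equation}\label{sets}
\rho(P)=\sup_A\frac{e(A,P-A)}{|A|},\qquad \rho_{\rm u}(P)=\sup_{A=P-A}\frac{e(A,A)}{|A|}.
\end{equation}
\end{lemma}
\begin{proof}
For a Gaussian strategy, $\mathbf y_w$ is obtained from $P_J+\theta S$ through a channel that does not depend on $\theta$. The lower bound follows by data processing.

Now take any strategy. Choose a subsequence that attains the limit superior and along which $\|\mathbf z\|^2/n$ converges in distribution under $\mathbb H_\theta$, say to $\mu_\theta$ on $[0,P]$. The cross terms in $\|\mathbf y_w\|^2/n$ vanish in probability. Thus, given the channel,
\begin{equation}\label{energy}
\big(\|\mathbf y_w\|^2/n-\sigma_w^2\big)/|h_s|^2
\end{equation}
converges in distribution to $\mu_\theta*\delta_{\theta S}$. Since $\V$ is lower semicontinuous under weak convergence, Fatou's lemma gives $\limsup\E[P_{e,w}^{*(n)}]\leq\Phi(\mu_0,\mu_1)$. This proves the first claim. It also shows that $\rho=\sup\Phi(\mu_0,\mu_1)$ and $\rho_{\rm u}=\sup\Phi(\mu,\mu)$.

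Let $N$ be a Lebesgue-null Borel set carrying both singular parts. Fubini's theorem gives $\mu_1(N-s)=\mu_0(N+s)=0$ for almost every $s$. For such $s$, we have $1-\V(\mu_0,\mu_1*\delta_s)=\int\min\{f_1(x),f_0(x+s)\}dx$, and \eqref{layer} follows.

The double integral in \eqref{layer} is concave in $(f_1,f_0)$. It is unchanged when this pair is replaced by $(f_0(P-\cdot),f_1(P-\cdot))$. By averaging, we may assume $f_0=f_1(P-\cdot)$, and in the uncoordinated case also $f_0=f_1$. Since $\int_0^\infty|\{f_1>t\}|dt\leq1$, \eqref{layer} gives the upper bounds in \eqref{sets}. Uniform distributions on $A$ and $P-A$ give the lower bounds.
\end{proof}

\noindent\textbf{Remark 1.} The strategy of \cite{JM} has the exact value
\begin{equation}
\rho_0(P)\triangleq\E[(1-S/P)_+]=H(P)/P,
\end{equation}
which we use in all comparisons. The expression in \cite[Thm.~2]{JM} differs from $\rho_0$, since its derivation approximates the gamma distribution function and uses a truncated mean in place of a conditional one. For a single state with $\nu=1$ and $P=c$, it equals $\frac34-\frac12\ln2$, whereas $\rho_0=1-\ln2$.

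\subsection{Maximum of $\E[P^*_{e,w}]$ From Alice's Perspective}
For $0\leq m<P$, the \emph{back-off strategy} is $\mu_0=\U[m,P]$, $\mu_1=\U[0,P-m]$. Its value is
\begin{equation}\label{psi}
\psi(P,m)\triangleq\E\Big[\Big(1-\frac{|S-m|}{P-m}\Big)_{\!+}\Big]=\frac{H(P)-2H(m)+H(2m-P)}{P-m}.
\end{equation}

\begin{theorem}\label{main}
For all channel parameters and all $P>0$, we have $\rho(P)\geq\max_m\psi(P,m)>\rho_0(P)$. Furthermore,
\begin{equation}\label{formula}
\rho(P)=\max_{0\leq m<P}\frac{H(P)-2H(m)+H(2m-P)}{P-m}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $K$ is unimodal on $(0,P]$;
\item[(b)] $\rho(P)>1-\epsilon_0$, where $\epsilon_0>0$ depends only on $K$. This includes all sufficiently large $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
The function $\psi(P,\cdot)$ is continuous and tends to zero as $m\to P$, so it has a maximum. Since $H(m)=o(m)$, its derivative at $m=0$ is $H(P)/P^2>0$. This proves the first statement.

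For the converse, fix $A\subset[0,P]$ with $\ell=|A|>0$, and let $g(s)=|(A+s)\cap(P-A)|$. Then $0\leq g\leq\ell$ and $\int g=\ell^2$. For any $s_0\in[0,P]$, Lemma~\ref{rearr} in Appendix~\ref{AppA} provides a triangle $g^*(t)=(\ell-|t-m|)_+$ with $m+\ell\leq P$. It also provides a nondecreasing $1$-Lipschitz map $T$ that fixes $s_0$, carries $g(s)ds$ to $g^*(t)dt$, and satisfies $g\leq g^*\circ T$. Since $S>0$ and $\ell\leq P-m_+$, we have $\int Kg^*\leq\ell\,\psi(P,m_+)$. By \eqref{sets}, it suffices to prove
\begin{equation}\label{goal}
\int Kg\leq\int Kg^*
\end{equation}
for every $A$ in case (a), and for every $A$ with $\int Kg>(1-\epsilon_0)\ell$ in case (b).

\textit{Case (a):} Take $s_0$ to be the mode. The point $T(s)$ lies between $s_0$ and $s$. Hence $K(s)\leq K(T(s))$ for $g$-almost every $s$, which gives \eqref{goal}.

\textit{Case (b):} Let $s_0$ and $s_1$ be the smallest and largest modes of the terms in \eqref{K}. Then $K$ is nondecreasing to the left of $s_0$ and nonincreasing to the right of $s_1$. By case (a), we may assume $s_0<s_1$ and $s_0<P$. Define the positive constants
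\begin{equation}
\kappa=\inf_{(s_0,s_1]}K,\qquad C=s_1-s_0+\frac1\kappa,\qquad\epsilon_0=\frac C2\inf_{(s_0,s_0+5C]}K.
\end{equation}

Suppose first that $g^*(s_0)<C$. Then $g(s)\leq g^*(T(s))\leq C+|s-s_0|$. If $\ell\geq4C$, this gives $g/\ell\leq1/2$ on $[s_0,s_0+C]$. If $\ell<4C$, then $\int g/\ell<4C$. In both situations,
\[
\int_{s_0}^{s_0+5C}(1-g/\ell)\,ds\geq C/2.
\]
Therefore $1-\int Kg/\ell=\int K(1-g/\ell)\geq\epsilon_0$, and such sets need not be considered.

Suppose next that $g^*(s_0)\geq C$. For $|t-m|<\ell$, let $Q(t)=\min\{s:T(s)=t\}$, so that $\int Kg=\int K(Q(t))g^*(t)dt$. For $t<s_0$, we have $Q(t)\leq t$ and hence $K(Q(t))\leq K(t)$. For $t>s_0$, the function $Q(t)-t$ is nonnegative and nondecreasing. Thus, for $v>0$, the set $\{t>s_0:Q(t)-t>v\}$ is either empty or an interval with endpoints $t_v\geq s_0$ and $m+\ell$. The positive part of $K'$ is integrable on $(0,\infty)$, so Fubini's theorem gives
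\begin{equation}
\int_{s_0}^{m+\ell}[K(Q(t))-K(t)]g^*(t)\,dt=\int_0^\infty J(v)\,dv,\qquad J(v)\triangleq\int_{t_v}^{m+\ell}g^*(t)K'(t+v)\,dt,
\end{equation}
with $J(v)=0$ when the set is empty. If $t_v+v\geq s_1$, then $J(v)\leq0$ because $K'\leq0$ there. Otherwise $K(t_v+v)\geq\kappa$ and $g^*(t_v)\geq C-(s_1-s_0)=1/\kappa$. Integrating by parts and using $|(g^*)'|\leq1$, we obtain
\[
J(v)\leq-g^*(t_v)K(t_v+v)+\int K\leq0.
\]
This proves \eqref{goal}. Finally, $\rho(P)\geq\rho_0(P)\to1$ as $P\to\infty$.
\end{proof}

\noindent\textbf{Remark 2.} For $m\geq P/2$, the integrand in \eqref{psi} is at most $2\min(S,P)/P$, so $\psi(P,m)\leq2(1-\rho_0(P))$. Hence, if $\rho_0(P)>2/3$, the maximizer lies in $(0,P/2)$. There, $\partial\psi/\partial m=0$ reads $2F(m)=\psi$. When \eqref{formula} holds in this regime, the optimal back-off and the least peak power for a level $\epsilon$ thus solve
\begin{equation}\label{design}
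F(m)=\frac{1-\epsilon}2,\qquad H(P)-2H(m)=(1-\epsilon)(P-m).
\end{equation}

Alice could also correlate the two beams. Let $\rho_{\rm d}(P)\geq\rho(P)$ be the supremum when $\mathbf z$ may depend arbitrarily on $\mathbf x_a$, with $(\mathbf z,\mathbf x_a)$ still independent of the channel and the noise. The next theorem shows that this brings no first-order gain.

\begin{theorem}\label{first}
Let $\nu_{\rm L},\nu_{\rm N}>1$, and let $D\triangleq\E|S-{\rm med}(S)|$, where ${\rm med}$ denotes the median. As $P\to\infty$,
\begin{equation}
P(1-\rho(P))\to D,\qquad P(1-\rho_{\rm d}(P))\to D,\qquad P(1-\rho_0(P))\to\E[S].
\end{equation}
Thus, as $\epsilon\to0$, the least peak power is asymptotic to $D/\epsilon$, against $\E[S]/\epsilon$ for the strategy of \cite{JM}. For a single state,
\begin{equation}\label{gain}
\E[S]/D=4^{\nu-1}\nu\,{\rm B}(\nu,\nu),
\end{equation}
which equals $4/3$ for $\nu=2$ and $8/5$ for $\nu=3$, and is asymptotic to $\sqrt{\pi\nu}/2$.
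\end{theorem}
\begin{proof}
We have $\E[S]<\infty$ and $P(1-\rho_0)=\E[\min(S,P)]\to\E[S]$. By \eqref{psi}, $1-\rho(P)\leq D/(P-{\rm med}(S))$ for large $P$.

For the converse, argue as in Lemma~\ref{reduce}. Along a subsequence, \eqref{energy} converges under $\mathbb H_0$ to a variable $W_0\in[0,P]$. Under $\mathbb H_1$, the pair $(\|\mathbf z\|^2,\mathbf z^{\sf H}\mathbf x_a)/n$ converges to some $(W_1,Z)$ with $|Z|^2\leq W_1\leq P$. Then \eqref{energy} converges to $S+W_1+2\sqrt S\,{\rm Re}({\rm e}^{{\rm j}\phi}Z)$, where $\phi$ is the phase of $h_f/h_s$.

Both limits lie in $[0,(\sqrt P+\sqrt S)^2]$. Their variational distance is at least the absolute difference of their means divided by the length of this interval. Averaging over $\phi$ by Jensen's inequality, with $m=\E[W_0]-\E[W_1]$, gives
\[
P(1-\rho_{\rm d}(P))\geq\inf_{m\in\R}\E\Big[\frac{|S-m|}{(1+\sqrt{S/P})^2}\Big].
\]
The expectation is continuous in $m$, tends to infinity with $|m|$, and increases to $\E|S-m|$ as $P\to\infty$. The minimizers therefore stay bounded, and by Dini's theorem the infimum tends to $\min_m\E|S-m|=D$.

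For \eqref{gain}, take $c=1$, so that ${\rm med}(S)=1$. Observe that $[r(1+r)k_\nu(r)]'=(\nu-(\nu-1)r)k_\nu(r)$. Integrating this over $(0,\infty)$ gives $\E[S]=\nu/(\nu-1)$. Integrating it against ${\rm sgn}(1-r)$ gives $(\nu-1)D=4k_\nu(1)=4^{1-\nu}/{\rm B}(\nu,\nu)$.
\end{proof}

\subsection{Maximum of $\E[P^*_{e,w}]$ with Uncoordinated Jamming}
We now keep the assumption of \cite{JM} that the jamming has the same distribution under both hypotheses.

\begin{theorem}\label{uncoord}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\nu_{\rm L},\nu_{\rm N}\leq3$, then $\rho_{\rm u}(P)=\rho_0(P)$ for every $P>0$.
\item[(b)] For arbitrary parameters, $\rho_{\rm u}(P)=\rho_0(P)$ for all sufficiently large $P$.
\item[(c)] If $\nu_{\rm L},\nu_{\rm N}>3$, then $\rho_{\rm u}(P)>\rho_0(P)$ for all sufficiently small $P$.
\end{enumerate}
Consequently, $\U[0,P]$ is optimal for all peak powers, gains, and blockage probabilities if and only if $\max(\nu_{\rm L},\nu_{\rm N})\leq3$.
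\end{theorem}
\begin{proof}
Let $d(s)=|A\setminus(A+s)|$. By \eqref{sets}, $\rho_{\rm u}=\rho_0$ is equivalent to
\begin{equation}\label{balanced}
\int_0^PK(s)\Big[d(s)-\frac{|A|s}P\Big]ds\geq0
\end{equation}
for all $A=P-A\subset[0,P]$. This inequality is linear in $K$, so in (a) and (b) we may treat a single state.

\textit{Part (a):} Rescale so that $P=1$, and write $x=1-s$. Then $K(s)/s^2$ is a positive multiple of $(1-x)^{-(3-\nu)}(1+c-x)^{-2\nu}$. For $\nu\leq3$, this is a power series in $x\in[0,1)$ with nonnegative coefficients. Hence $K$ is a nonnegative combination of the kernels $s^2(1-s)^j$, $j\geq0$. Lemma~\ref{beta} in Appendix~\ref{AppB} proves \eqref{balanced} for each of them.

\textit{Part (b):} By (a), we may assume $\nu>3$, so that $\E[S^2]<\infty$. Rescale so that $c=1$, and let $\tau=\min(|A|,P-|A|)$. For $0\leq x<s<P$, let the chain $\{x,x+s,\dots\}\cap[0,P)$ have $N(x)$ points, of which $M(x)$ are in $A$. The first point of $A$ on a chain belongs to $A\setminus(A+s)$. Therefore,
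\begin{equation}\label{chain}
d(s)\geq\int_0^s\mathbf 1\{M>0\}\,dx\geq\int_0^s\frac MN\,dx+\int_0^s\frac{M(N-M)}{N^2}\,dx.
\end{equation}
We have $|N-P/s|\leq1$ and $P/(2s)\leq N\leq2P/s$, so $|1/N-s/P|\leq2s^2/P^2$. Moreover, $\int_0^sM=|A|$ and $\int_0^sN=P$. It follows that
\[
\int_0^s\frac MN\,dx-\frac{|A|s}P=\int_0^sM\Big(\frac1N-\frac sP\Big)dx=-\int_0^s(N-M)\Big(\frac1N-\frac sP\Big)dx\geq-\frac{2\tau s^2}{P^2}.
\]

Let $\chi(t)$ be the measure of the set of $x\in[0,P-t]$ for which exactly one of $x$ and $x+t$ is in $A$. The last term of \eqref{chain} is at least $\frac{s^2}{4P^2}\sum_{j\geq1}\chi(js)$. Its integral against $K$ is at least
\[
\frac1{4P^2}\int_4^P\chi(t)\sum_{j\geq1}\frac{t^2}{j^3}K\Big(\frac tj\Big)dt\geq\frac{K(2)}{16P^2}\int_4^P\chi(t)\,dt.
\]
Here we used that $[t/2,t]$ contains at least $t/4$ integers $j$, each contributing at least $K(2)/t$. The last integral is the measure of the pairs in $A\times([0,P]\setminus A)$ at distance at least $4$, which is at least $\tau(P/2-8)$. Thus \eqref{balanced} holds once $P\geq16+64\E[S^2]/K(2)$.

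\textit{Part (c):} Remove an interval of length $\eta$ from the middle of $[0,P]$. The remaining set has $|A|=P-\eta$ and $e(A,A)=H(P)-2F(P/2)\eta+o(\eta)$. For small $\eta$, it beats $[0,P]$ provided that $2F(P/2)<H(P)/P$. As $s\to0$, $F(s)$ is asymptotic to a multiple of $s^\nu$ with $\nu=\min_i\nu_i$. Hence
\[
\frac{2F(P/2)}{H(P)/P}\to2^{1-\nu}(\nu+1)\quad\text{as }P\to0,
\]
and the limit is less than one for $\nu>3$.

If only one Nakagami parameter exceeds $3$, the strict inequality for that blockage state persists when the other state has small enough probability. This gives the last assertion.
\end{proof}

\section{Performance of the Alice-Bob Link}\label{Sec4}
In this section, we consider Gaussian strategies and the performance metrics of \cite{JM}. Bob's signal-to-interference-plus-noise ratio is $\gamma_{ab}=P_a|h_{ab,f}|^2/(P_J|h_{ab,s}|^2+\sigma_b^2)$, where $h_{ab,f}$ and $h_{ab,s}$ are his channels from the two arrays. The effective covert rate at a target rate $R_b$ and the ergodic capacity both have the form $\int u\,d\mu_1$, with
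\begin{equation}
u(p)=R_b\Pr(\gamma_{ab}\geq2^{R_b}-1\mid P_J=p)\quad\text{and}\quad u(p)=\E[\log_2(1+\gamma_{ab})\mid P_J=p],
\end{equation}
respectively. Both functions are continuous and nonincreasing. Let $\bar u(a)=\frac1a\int_0^au$, with $\bar u(0)=u(0)$, be the metric under $\U[0,a]$. Also define
\begin{equation}
\mathcal E(a,b,m)\triangleq e([0,a],[m,m+b])=H(m+b)-H(m)-H(m+b-a)+H(m-a).
\end{equation}

\begin{theorem}\label{rate}
Let $K$ be unimodal on $(0,P]$, let $u$ be continuous and nonincreasing, and let $1-\epsilon\leq\rho(P)$. The maximum of $\int u\,d\mu_1$ over all Gaussian strategies with $\Phi(\mu_0,\mu_1)\geq1-\epsilon$ equals
\begin{equation}\label{program}
\max\ \sum_{i=1}^3\alpha_i\bar u(a_i)\quad\text{subject to}\quad\sum_{i=1}^3\min\Big(\frac{\alpha_i}{a_i},\frac{\beta_i}{b_i}\Big)\mathcal E(a_i,b_i,m_i)\geq1-\epsilon.
\end{equation}
Here $\alpha$ and $\beta$ are probability vectors, $a_i,b_i,m_i\geq0$, $a_i\leq P$, and $m_i+b_i\leq P$. A term of the constraint is zero if $a_ib_i=0$. The maximum is attained by
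\begin{equation}\label{mix}
\mu_1=\sum_{i=1}^3\alpha_i\,\U[0,a_i],\qquad\mu_0=\sum_{i=1}^3\beta_i\,\U[m_i,m_i+b_i].
\end{equation}
\end{theorem}
\begin{proof}
The minimum of two sums is at least the sum of the termwise minima. By \eqref{layer}, every feasible point of \eqref{program} therefore gives a strategy \eqref{mix} with $\Phi\geq1-\epsilon$ and the same objective value. Theorem~\ref{main} shows that a feasible point exists.

For the converse, let $\mathcal Z$ be the compact convex set of points $(a,b,m,\lambda)$ with $a,b,m$ as in the statement and $\lambda\in[0,1]$. On $\mathcal Z$, define
\[
\omega=\min\Big(\frac\lambda a,\frac{1-\lambda}b\Big)\mathcal E(a,b,m),\qquad\mathbf v=(\lambda,\ \omega,\ \lambda\bar u(a)),
\]
with $\omega=0$ if $ab=0$. We have $\omega\leq\sup_x[F(x+\min(a,b))-F(x)]$, and $F$ is uniformly continuous. Hence $\mathbf v$ is continuous.

Take any $(\mu_0,\mu_1)$ with $\Phi\geq1-\epsilon$. For $t>0$, let $A_t=\{f_1>t\}$ and $B_t=\{f_0>t\}$ have measures $a_t$ and $b_t$. Let $m_t$ be the least maximizer of $\mathcal E(a_t,b_t,\cdot)$ on $[0,P-b_t]$. Lemma~\ref{rearr} and the monotonicity of $u$ give
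\[
e(A_t,B_t)\leq\mathcal E(a_t,b_t,m_t),\qquad\int_{A_t}u\leq a_t\bar u(a_t).
\]
Form a measure $\pi$ on $\mathcal Z$ by giving weight $(a_t+b_t)dt$ to the point $(a_t,b_t,m_t,a_t/(a_t+b_t))$. Add the singular masses of $\mu_1$ and $\mu_0$ at $(0,0,0,1)$ and $(0,0,0,0)$, respectively. Then $\pi(\mathcal Z)=2$ and, by \eqref{layer},
\[
\int\lambda\,d\pi=1,\qquad\int\omega\,d\pi\geq1-\epsilon,\qquad\int\lambda\bar u(a)\,d\pi\geq\int u\,d\mu_1.
\]

By the Fenchel--Eggleston theorem \cite{eggleston}, each point in the convex hull of a compact connected subset of $\R^d$ is a convex combination of $d$ of its points. Thus $\frac12\int\mathbf v\,d\pi=\sum_{i=1}^3q_i\mathbf v(a_i,b_i,m_i,\lambda_i)$ for a probability vector $q$. Setting $\alpha_i=2q_i\lambda_i$ and $\beta_i=2q_i(1-\lambda_i)$ gives a feasible point of \eqref{program} with value at least $\int u\,d\mu_1$. The maximum is attained because the convex hull of $\mathbf v(\mathcal Z)$ is compact.
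\end{proof}

\noindent\textbf{Remark 3.} The rate in \cite[Prop.~4]{JM} corresponds to $\bar u(P)$ with $\rho_0(P)=1-\epsilon$. The back-off strategy meets the same requirement with a smaller range of $P_J$, and so gives a strictly larger rate for all parameters. If $\nu_{\rm L},\nu_{\rm N}>1$, the function $u$ of the effective covert rate is integrable on $(0,\infty)$, so $a\bar u(a)$ has a finite positive limit. By Theorem~\ref{first}, the effective covert rate then improves by a factor tending to $\E[S]/D$ as $\epsilon\to0$.

\section{Practical Scenarios, Discussions, and Future Directions}\label{Sec5}
\subsection{Uncertainty About Willie's Location}
The optimal strategies depend on Willie's link only through $K$. A prior on finitely many locations of Willie merely adds terms to \eqref{K}, and all of the theorems apply as stated. By Theorem~\ref{uncoord}(a), an uncoordinated jammer with $\nu_{\rm L},\nu_{\rm N}\leq3$ does not need to know this prior at all.

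\subsection{Sharpness of the Hypotheses}
Formula \eqref{formula} can fail when neither condition of Theorem~\ref{main} holds. Take two equally likely states with $c_1=1$, $c_2=3$, and a common $\nu\to\infty$, so that $S$ concentrates at $1$ and $3$. Let $P=3.1$ and $A=[0,0.1]\cup[2,2.1]$. Then $e(A,P-A)/|A|\to3/4$. On the other hand, the triangle in \eqref{psi} has half-width at most $P$. Its values at two points at distance $r\leq P$ sum to at most $2-r/P$. Hence $\limsup_\nu\max_m\psi(P,m)\leq1-1/3.1<0.68$.

Likewise, the threshold on $P$ in Theorem~\ref{uncoord}(b) must grow with $\nu$. Take a single state with $c=1$, an integer $N\geq2$, $P=N-\frac12$, and $A=\bigcup_{i=0}^{N-1}[i,i+\frac12]$. As $\nu\to\infty$, we have $e(A,A)/|A|\to1-1/N$, whereas $\rho_0(P)\to1-1/P<1-1/N$.

\subsection{Future Directions}
In the regimes of these two examples, \eqref{sets} is still exact, but we have no closed form for it. We have not solved the rate problem for a multimodal $K$, or under the restriction to uncoordinated jamming. Our strategies meet their covertness guarantee at every blocklength, but their optimality is proved only as $n\to\infty$. Randomizing $P_a$ together with $P_J$ is another natural extension.

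\section{Numerical Results}\label{Sec6}
We use the benchmark of \cite[Table II]{JM}, which has $(\nu_{\rm L},\nu_{\rm N})=(3,2)$, line-of-sight probability $p={\rm e}^{-1/8}$, and misalignment probability $q=1-{\rm erf}(3/\sqrt2)\approx0.0027$. With powers in mW,
\begin{equation}\label{bench}
K(s)=(1-q)\bar k(s)+\frac q{100}\bar k\Big(\frac s{100}\Big),\qquad\bar k=pk_3+(1-p)k_2.
\end{equation}

This density is unimodal. To see this, use $k_2'(r)=6(1-3r)/(1+r)^5$ and $k_3'(r)=60r(1-2r)/(1+r)^7$.
\begin{itemize}
\item Every term increases on $(0,1/3]$ and decreases on $[50,\infty)$.
\item On $[1/3,0.6]$, we have $k_2''<0$ and $k_3''<-1.7$. The second term of \eqref{bench} adds less than $10^{-6}$ to $K''$, so $K$ is concave there.
\item On $[0.6,50]$, each of $-k_2'$ and $-k_3'$ rises and then falls, so its minimum over a subinterval is at an endpoint. The first term of \eqref{bench} thus has slope below $-1.5\times10^{-6}$ on $[0.6,40]$ and below $-5\times10^{-7}$ on $[40,50]$. The second term has slope below $10^{-6}$ and $2\times10^{-7}$ on these intervals, respectively. Hence $K$ decreases there.
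\end{itemize}

Theorems~\ref{main}(a), \ref{uncoord}(a), and \ref{rate} therefore apply at every peak power. Table~\ref{T1} lists the solutions of $\rho_0(P)=1-\epsilon$ and of \eqref{design}. No uncoordinated strategy improves on the first row, and no strategy improves on the second. For $\epsilon=0.05$, the approximate expression of \cite{JM} gives $15.52$ dBm. The exact requirement for that strategy is $15.12$ dBm, and the optimum is $13.35$ dBm.

\begin{table}[ht]
\centering
\caption{Least peak jamming power in the benchmark scenario.}\label{T1}
\begin{tabular}{l||ccc}
$\epsilon$ & $0.1$ & $0.05$ & $0.01$\\\hline\hline
Peak power, uniform strategy (mW) & $15.6$ & $32.5$ & $184.3$\\\hline
Peak power, optimal strategy (mW) & $10.6$ & $21.6$ & $124.5$\\\hline
Optimal back-off $m$ (mW) & $0.90$ & $0.95$ & $0.99$\\\hline
Saving (dB) & $1.7$ & $1.8$ & $1.7$\\\hline
\end{tabular}
\end{table}

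\section{Conclusions}\label{Sec7}
In this paper, we optimized the jamming beam of a dual-beam covert mmWave transmitter. A uniform power with a back-off maximizes Willie's expected error rate whenever $K$ is unimodal or the covertness requirement is strict enough. Without coordination, the uniform power is optimal at every peak power exactly up to the Nakagami parameter $3$. For a unimodal $K$, the best trade-off between covertness and rate under Gaussian jamming is attained by mixtures of three uniform distributions.

\appendices
\section{A Rearrangement Lemma for Skewed Kernels}\label{AppA}
\begin{lemma}\label{rearr}
Let $A,B\subset[0,P]$ have measures $a,b>0$, let $g(s)=|(A+s)\cap B|$, and let $s_0\in[0,P]$. There exist a real $m\leq P-b$ and a nondecreasing $1$-Lipschitz map $T:\R\to\R$ with $T(s_0)=s_0$ such that, for $g^*(t)=|[t,t+a]\cap[m,m+b]|$, the map $T$ carries $g(s)ds$ to $g^*(t)dt$ and $g\leq g^*\circ T$. If $K$ is unimodal on $(0,P]$ with mode $s_0$, then $e(A,B)\leq e([0,a],[m_+,m_++b])$.
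\end{lemma}
\begin{proof}
The function $g$ is continuous and vanishes outside $[-P,P]$. Its primitive $W(s)=\int_{-\infty}^sg$ is the area of $\{(x,y)\in A\times B:y-x\leq s\}$.

Let $E=(A+s)\cap B$. The set $(E-s)\times E\subset A\times B$ has area $g(s)^2$. By symmetry, half of it lies on each side of the line $y-x=s$. Therefore $W(s)$ and $ab-W(s)$ are both at least $g(s)^2/2$, and
\begin{equation}\label{iso}
g(s)\leq\varphi(W(s)),\qquad\varphi(w)\triangleq\min\big\{a,\ b,\ \sqrt{2w},\ \sqrt{2(ab-w)}\big\}.
\end{equation}

Put $\Theta(w)=\int_0^wdv/\varphi(v)$, so that $\Theta(ab)=a+b$. Define
\[
T(s)=s_0+\Theta(W(s))-\Theta(W(s_0)),\qquad m=T(P)-b.
\]
The map $T$ is continuous. By \eqref{iso}, $0\leq T'\leq1$ on the interval where $0<W<ab$, and $T$ is constant on either side of that interval. So $T$ is nondecreasing and $1$-Lipschitz, and $T(P)\leq P$.

The trapezoid $g^*$ and its primitive $W^*$ satisfy \eqref{iso} with equality. Consequently, $\Theta(W^*(t))=t-(m-a)$ on the support $[m-a,m+b]$. Since $T(s)=m-a+\Theta(W(s))$, we obtain $W^*\circ T=W$. This proves that $T$ carries $g$ to $g^*$, and that $g\leq\varphi(W^*\circ T)=g^*\circ T$.

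Finally, $T(s)$ lies between $s_0$ and $s$, and it equals $s_0$ only on a $g$-null set. For a unimodal $K$, this gives $\int Kg\leq\int(K\circ T)g=\int Kg^*=e([0,a],[m,m+b])$. If $m<0$, the negative part of $[m,m+b]$ contributes nothing, and the rest is contained in $[0,b]$.
\end{proof}

\section{A Lemma on Beta Kernels}\label{AppB}
\begin{lemma}\label{beta}
Let $A=1-A\subset[0,1]$ have positive measure, and let $\Delta(s)=|A\setminus(A+s)|/|A|-s$. For every integer $j\geq0$,
\begin{equation}\label{betaineq}
\int_0^1s^2(1-s)^j\Delta(s)\,ds\geq0.
\end{equation}
\end{lemma}
\begin{proof}
\textit{Case I ($j\leq4$):} Let $k(s)=s^2(1-s)^j$. Translate $[0,1]$ to $I=[-\frac12,\frac12]$, and put $B=I\setminus A$ and $h(x)=\int_Ik(|x-y|)dy$. Using $|A|+|B|=1$, we find that $2|A|$ times the left side of \eqref{betaineq} equals
\[
|A|\int_Ih-\int_A\!\int_Ak(|x-y|)\,dy\,dx=\int_A\!\int_B\big[k(|x-y|)+h(y)-h(x)\big]dy\,dx.
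\]
The set $B$ is symmetric and $h$ is even. It is therefore enough to prove, for $0\leq y\leq x\leq\frac12$, that
\begin{equation}\label{point}
\tfrac12[k(x-y)+k(x+y)]\geq|h(x)-h(y)|.
\end{equation}

Let $w(t)=\frac14-t^2$. By the arithmetic-geometric mean inequality, the left side of \eqref{point} is at least
\[
(x^2-y^2)\big((1-x)^2-y^2\big)^{j/2}\geq(x^2-y^2)\,w(y)^{j/2}.
\]
On the other hand, $h'(t)=k(\frac12+t)-k(\frac12-t)$. For $t\geq0$ and $j=0,1,2,3,4$, its absolute value is $2t$, $2tw$, $0$, $2tw^2$, $2tw^2$, respectively. In each case, $|h'(t)|\leq2t\,w(t)^{j/2}$. Integrating from $y$ to $x$ proves \eqref{point}.

\textit{Case II ($j\geq5$):} The function $\Delta$ is subadditive, and $\Delta(1)=0$. Let $\delta_M(r)$ be the mean of $\Delta$ under the ${\rm Beta}(r,M-r)$ distribution. We must show that $\delta_N(3)\geq0$ for $N=j+4\geq9$.

If $r_1+\dots+r_l=M$, the coordinates of a ${\rm Dirichlet}(r_1,\dots,r_l)$ vector sum to one and have ${\rm Beta}(r_i,M-r_i)$ distributions. Subadditivity then gives $\sum_i\delta_M(r_i)\geq0$. For $M$ divisible by $3$, the following quantities are thus nonnegative, the last two provided that $M\geq12$:
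\begin{align*}
X_M&=\tfrac M3\delta_M(3),\\
Y_M&=3\delta_M(4)+\big(\tfrac M3-4\big)\delta_M(3),\\
Z_M&=\delta_M(5)+\delta_M(4)+\big(\tfrac M3-3\big)\delta_M(3).
\end{align*}
This settles $N\equiv0\pmod3$.

For the other residues, multiply the beta density by $s+(1-s)$ to get
\[
N\delta_N(r)=r\,\delta_{N+1}(r+1)+(N-r)\,\delta_{N+1}(r).
\]
If $N\equiv2\pmod3$, then $M=N+1\geq12$ and
\[
N\delta_N(3)=3\delta_M(4)+(N-3)\delta_M(3)=Y_M+2X_M\geq0.
\]
If $N\equiv1\pmod3$, then $M=N+2\geq12$, and two applications of the identity give
\begin{align*}
N(N+1)\delta_N(3)&=12\delta_M(5)+6(N-3)\delta_M(4)+(N-3)(N-2)\delta_M(3)\\
&=12Z_M+(2N-10)Y_M+(N+1)X_M\geq0.\qedhere
\end{align*}
\end{proof}

\end{document}
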